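\documentclass[nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\w{\mathsf{w}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An uncertainty principle for rank detects the quantum codes\\ in the Theta correspondence over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


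\begin{abstract}
Let $\mu$ be the oscillator representation of $\Sp_{2n}(\FF_q)$, $q$ odd, and realize $\mu^{\otimes t}$ on functions of a $t\times n$ matrix $F$.
Montealegre-Mora and Gross proved that, for $t\leq n$, a subrepresentation supported on matrices with $\rank F^TF\leq r$ lies in the span of tensor power Calderbank-Shor-Steane (CSS) codes of rank at most $r$.
We remove both the invariance hypothesis and the restriction on $t$.
Suppose that the Gram matrices $F^TF$ on the support of a \emph{single} function are within rank distance $r$ of some symmetric matrix, and that those of its Fourier transform are within distance $s$ of another.
We show that the function generates a representation of rank at most $r+s$.
If $t+r+s\leq 2n$, it lies in the span of the CSS codes of rank at most $r+s$.
Both bounds are optimal.
For larger $t$ and $r+s<n$, one further explicit family of codes accounts for everything else.
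The only group for which the theorem fails is $\SL_2(\FF_3)$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $V$ be a symplectic space of dimension $2n$ over a finite field $\FF_q$ of odd characteristic, and let $(U,\beta)$ be an orthogonal space of dimension $t$.
The \emph{oscillator representation} $\mu_{U\otimes V}$ carries commuting actions of $O(U)$ and $\Sp(V)$, which define the Theta correspondence.
We regard it as a representation of $\Sp(V)$.
For the standard form on $U=\FF_q^t$, it is the tensor power $\mu_V^{\otimes t}$.

Concretely, $\mu_{U\otimes V}$ acts on complex functions $\Phi$ of a matrix $F$ with $n$ columns in $U$.
Write $F^TF$ for the Gram matrix of the columns.
Following Gurevich and Howe~\cite{gh17}, the \emph{rank} of a subrepresentation is the largest rank of $F^TF$ on the supports of its elements.

Subrepresentations of rank less than $t$ can be obtained from quantum error correction.
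For an isotropic subspace $N\subset U$, the \emph{tensor power CSS code} $C_N$ consists of the functions that are supported on matrices with columns in $N^\perp$ and depend only on the columns modulo $N$.
It is a copy of $\mu_{(N^\perp/N)\otimes V}$, so its rank is at most $t-2\dim N$.
Montealegre-Mora and Gross proved a converse.

\begin{theorem}[\cite{mmg}]\label{thm:mmg}
For $t\leq n$, the rank $r$ of any subrepresentation of $\mu_{U\otimes V}$ has the parity of $t$, and the subrepresentation lies in the span of the $C_N$ with $\dim N=(t-r)/2$.
\end{theorem}

They also showed, by an example with $t=3$ and $n=1$, that some bound on $t$ is needed.
Their other hypothesis, that one is given a subrepresentation, constrains the support of every $\Sp(V)$-translate of a vector.
In this paper we ask what follows, for arbitrary $t$, from the supports of just one vector $\Phi\neq0$ and of its Fourier transform
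\begin{align*}
\tilde\Phi(G)=\sum_F\omega(\tr G^TF)\,\Phi(F).
\end{align*}
Here $\omega$ is the additive character of $\FF_q$ that defines $\mu$.
The \emph{spread} of $\Phi$ is the radius, in the rank metric, of the set of Gram matrices on its support:
\begin{align*}
\Delta(\Phi)=\min_{B\text{ symmetric}}\ \max_{F\in\supp\Phi}\ \rank(F^TF-B).
\end{align*}
The centre $B$ is arbitrary, so the Gram matrices themselves are not assumed to have low rank.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(q,n)\neq(3,1)$ and let $t$ be arbitrary.
Let $\Phi$ be a non-zero vector in $\mu_{U\otimes V}$, and put $\rho=\Delta(\Phi)+\Delta(\tilde\Phi)$.
\begin{enumerate}
\item The subrepresentation generated by $\Phi$ has rank at most $\rho$.
\item If $t+\rho\leq 2n$, then $\Phi$ lies in the span of the $C_N$ with $\dim N\geq(t-\rho)/2$.
\item If $\rho<n$, then $\Phi$ lies in the span of these $C_N$ and of the exceptional codes of order at most $\rho$.
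\end{enumerate}
\end{theorem}

The \emph{exceptional codes} (Definition~\ref{def:exceptional}) are built from three explicit invariants, which live on orthogonal spaces of dimensions $2n+1$, $2n+1$ and $2n+2$.
One of order $k$ is a subrepresentation of rank at most $k$, and exists only if $t+k>2n$.

Part 1 is an uncertainty principle: the spreads in two conjugate bases add up to at least the rank of the generated representation.
It carries over to every complex representation of $\Sp(V)$ (Sec.~\ref{sec:proof}).
The excluded case is a true exception.
For $q=3$ and $n=t=1$, the vector $\delta_1-\delta_{-1}$ is proportional to its Fourier transform and has $\rho=0$, but its rank is $1$.

Every subrepresentation of rank $r$ is spanned by vectors with $\Delta(\Phi)\leq r$ and $\Delta(\tilde\Phi)=0$.
This special case already extends Theorem~\ref{thm:mmg}.

\begin{corollary}\label{cor:subrep}
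Let $q$ be odd, let $n,t$ be arbitrary, and let $\mathcal K\subset\mu_{U\otimes V}$ be a subrepresentation of rank $r$.
If $t+r\leq2n$, the conclusion of Theorem~\ref{thm:mmg} holds.
If $r<n$, then $\mathcal K$ lies in the span of the $C_N$ with $\dim N\geq(t-r)/2$ and the exceptional codes of order at most $r$.
\end{corollary}

The bounds are optimal (Proposition~\ref{prop:sharp}).
Part 1 is attained for every pair of spreads whose sum is at most $n$.
Whenever $r<n$ and $t+r>2n$, the CSS codes miss some subrepresentation of rank $r$, unless $r=0$ and $U$ is split.

Much has been learned about $\mu_{U\otimes V}$ since Ref.~\cite{mmg}.
Its authors extended Theorem~\ref{thm:mmg} to Clifford groups~\cite{mmg2}.
Pan~\cite{pan} and Ma, Qiu and Zou~\cite{mqz} proved conservation relations for first occurrences.
Kriz~\cite{kriz1,kriz3} decomposed $\mu_{U\otimes V}$ in all dimensions.
Ref.~\cite{kriz3} also proves the conjecture of Gurevich and Howe~\cite{gh20} that an irreducible representation of rank $r<n$ occurs in some $\mu_{U'\otimes V}$ with $\dim U'=r$.
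These results concern whole representations, and the threshold $t+r\leq 2n$ of Corollary~\ref{cor:subrep} can also be extracted from them.
The main contribution here is the statement about individual vectors, for which we know of no precedent.
Its proof uses none of these results, and the theorem of Kriz on ranks reappears as a special case of Proposition~\ref{prop:core}.

Several ideas are borrowed.
Splitting off an oscillator representation of a smaller symplectic group (Lemma~\ref{lem:factor}) is the basic device of Howe's theory of rank~\cite{howe82}.
Our description of invariants (Theorem~\ref{thm:invariants}) extends two known cases: split spaces, where self-dual codes span the invariants~\cite{nrs}, and $n=1$ over prime fields, which is contained in work of M\"uller and Scheithauer~\cite{ms}.
We take the notion of a fundamental invariant from the latter.
Trading intertwiners for invariants is the doubling argument familiar from Kudla and Rallis~\cite{kr}.

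Section~\ref{sec:background} sets up the tools and Section~\ref{sec:main} contains the proofs.
A group-theoretic lemma and a borderline case over $\FF_3$ are treated in the Appendix.

\section{Technical background}\label{sec:background}

\subsection{General notation}

Let $p$ be the characteristic and $\chi$ the quadratic character of $\FF_q$.
A \emph{form} is a symmetric bilinear form, and $D(a)$ stands for $D(a,a)$.
An \emph{orthogonal space} has a non-degenerate form.
A subspace is \emph{isotropic} if the form vanishes on it identically, and the \emph{Witt index} is the largest dimension of such a subspace.
A space is \emph{split} if it is a sum of hyperbolic planes.
Two spaces lie in the same \emph{Witt class} if they differ by a split summand.

Anisotropic spaces have dimension at most $2$.
Every other orthogonal space is spanned by its isotropic vectors.
If a form $D$ is restricted to a hyperplane $\ker\varphi$, its rank is unchanged unless $\varphi=D(a,\cdot)$ for some $a$.
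In that case the rank drops by $1$ if $D(a)\neq0$, and by $2$ if $D(a)=0$.

\subsection{The oscillator representation}

We collect standard facts; see Refs.~\cite{gerardin,gh17,mmg}.
Write $V=X\oplus X^*$, with $[x,y]=y(x)$ for $x\in X$ and $y\in X^*$.
For $a,b\in V$ with $[a,b]=0$, define $E(a,b)\in\Sp(V)$ by
\begin{align*}
E(a,b)v=v+[a,v]b+[b,v]a .
\end{align*}
Then $gE(a,b)g^{-1}=E(ga,gb)$.
If $W\subset V$ is isotropic, $w,w'\in W$ and $v,v'\in W^\perp$, then
\begin{align}\label{eqn:heis}
\begin{split}
E(w,v)E(w,v')&=E\big(w,\,v+v'+\tfrac12[v,v']w\big),\\
E(w,v)E(w',v')&=E\big(w,[v,v']w'\big)\,E(w',v')E(w,v).
\end{split}
\end{align}
The $E(a,b)$ with $a,b\in X$ generate the pointwise stabilizer of $X$.
Together with their counterparts for $X^*$, they generate $\Sp(V)$.

The unitary representation $\mu_{U\otimes V}$ acts on $L^2(\Hom(X\to U))$, with
\begin{align}\label{eqn:action}
E(a,b)\delta_F=\omega\big(\beta(Fa,Fb)\big)\delta_F\quad(a,b\in X),
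\qquad
(g\Phi)(F)=\chi(\det g)^t\,\Phi(Fg)\quad(g\in\GL(X)).
\end{align}
Any other Lagrangian gives a model of the same form.
Orthogonal decompositions of $U$ or of $V$ give tensor factorizations.
Negating the form gives a space $\bar U$ with the complex conjugate representation.
For a plane $V=\langle x,y\rangle$ with $[x,y]=1$, there is an element $J\in\Sp(V)$ with $J^2=-1$ that interchanges $\langle x\rangle$ and $\langle y\rangle$ and acts on $L^2(U)$ by
\begin{align}\label{eqn:J}
(J\phi)(u)=\gamma(U)\,q^{-t/2}\sum_{u'\in U}\omega\big(\beta(u,u')\big)\phi(u').
\end{align}
The phase $\gamma(U)$ depends only on the Witt class of $U$.

The \emph{Weyl operators} $\w(m)$, $m\in U\otimes V$, generate a $p$-group and commute up to the factor $\omega([m,m'])$.
They satisfy $\mu(g)\w(m)\mu(g)^{-1}=\w(gm)$ for $g\in\Sp(U\otimes V)$, and
\begin{align*}
\w(u\otimes x)\delta_F=\omega\big(\beta(u,Fx)\big)\delta_F\quad(x\in X),
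\qquad
\w(u\otimes y)\delta_F=\delta_{F+u\otimes y}\quad(y\in X^*).
\end{align*}

\subsection{CSS codes and Witt classes}\label{sec:css}

The code $C_N$ is the space fixed by the Weyl operators of $N\otimes V$.
We use two facts from Ref.~\cite[Sec.~II]{mmg}.
First, pulling functions back along $N^\perp\to N^\perp/N$ and extending them by zero is an isomorphism $\mu_{(N^\perp/N)\otimes V}\to C_N$, which we call \emph{encoding}.
Second, for a hyperbolic plane $U$, the representation $\mu_{U\otimes V}$ is the permutation representation $L^2(V)$.

Now $L^2(V)^{\otimes2n}$ contains the regular representation of $\Sp(V)$.
Hence, within any one Witt class, each irreducible representation occurs in $\mu_{U\otimes V}$ for some smallest $U$, and then for all larger ones.

\subsection{Weights on isotropic subspaces}

Let $W\subset V$ be isotropic.
The $E(a,b)$ with $a,b\in W$ generate an abelian group.
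Its characters are $E(a,b)\mapsto\omega(D(a,b))$, where $D$ runs over the forms on $W$.
Let $\Phi^D$ be the corresponding component of a vector $\Phi$, and call $D$ a \emph{weight of $\Phi$ on $W$} if $\Phi^D\neq0$.

By Eq.~\eqref{eqn:action}, the weights on $X$ are the forms $F^TF$ with $F\in\supp\Phi$.
Up to a scalar, the Fourier transform is the action of an element that interchanges $X$ and $X^*$.
Thus $\Delta(\Phi)$ and $\Delta(\tilde\Phi)$ are the radii of the sets of weights of $\Phi$ on $X$ and on $X^*$.
In this form, they make sense in any representation of $\Sp(V)$.

Choose $V'$ with $W^\perp=W\oplus V'$.
Then $W$ is Lagrangian in $V'^\perp$, so we can write
\begin{align*}
\Phi=\sum_{F\in\Hom(W\to U)}\delta_F\otimes\Phi_F,\qquad\Phi_F\in\mu_{U\otimes V'}.
\end{align*}
We call $\Phi_F$ the \emph{fibre} at $F$.
For $w\in W$ and $v\in V'$, the element $E(w,v)$ acts on this fibre as $\w(Fw\otimes v)$.
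This follows from Eq.~\eqref{eqn:action} by conjugating with $\Sp(V')$.

\begin{lemma}\label{lem:factor}
Let $D$ be a form on $W$, with radical $W_0$, and let $W_1$ be the orthogonal space $W/W_0$.
The vectors of weight $D$ in $\mu_{U\otimes V}$ that are fixed by all $E(w_0,v)$, $w_0\in W_0$, $v\in V'$, form an $\Sp(V')$-representation
\begin{align*}
\mu_{W_1\otimes V'}\otimes\sigma,
\end{align*}
on which $E(w,v)$ acts as $\w(w\otimes v)\otimes1$.
Let $X'\subset V'$ be Lagrangian, let $G\in\Hom(X'\to W_1)$, and let $\xi\in\sigma$ have weight $D'$ on $X'$.
Then the weight of $\delta_G\otimes\xi$ on $W\oplus X'$ is
\begin{align}\label{eqn:weight}
\hat D(w+x)=D(w+Gx)+D'(x).
\end{align}
\end{lemma}

\begin{proof}
Identify $W_1$ with a complement of $W_0$.
If $F^TF=D$, then $F$ embeds $W_1$ isometrically, and $U=FW_1\oplus U_F$ is an orthogonal sum with $FW_0\subset U_F$.
The space of fibres at $F$ is therefore $\mu_{W_1\otimes V'}\otimes\mu_{U_F\otimes V'}$.
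Take for $\sigma$ the direct sum, over these $F$, of the codes $C_{FW_0}\subset\mu_{U_F\otimes V'}$.
Equation~\eqref{eqn:weight} then follows from Eq.~\eqref{eqn:action}.
\end{proof}

\subsection{Words in two unipotent matrices}

For linear maps $\alpha:Q'\to Q$ and $\alpha':Q\to Q'$ between $\FF_q$-spaces, consider the operators
\begin{align*}
a_\alpha=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad
a'_{\alpha'}=\begin{pmatrix}1&0\\\alpha'&1\end{pmatrix}
\end{align*}
on $Q\oplus Q'$.
For the scalars $\alpha=\alpha'=1$, they are the usual generators $a,a'$ of $\SL_2(\FF_p)$.

\begin{lemma}\label{lem:word}
If $1-\alpha\alpha'$ is invertible, there is a word $g$ in two letters such that $g(a_\alpha,a'_{\alpha'})$ is unipotent and $g(a,a')$ has order $4$.
\end{lemma}

The proof is in Appendix~\ref{app:word}.

\section{The classification of vectors of small spread}\label{sec:main}

\subsection{Informal outline of the main proof}

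The heart of the matter is the following statement.

\begin{proposition}\label{prop:core}
Let $(q,n)\neq(3,1)$, let $\pi$ be an irreducible representation of $\Sp(V)$, and let $\Phi\neq0$ lie in the $\pi$-isotypic component of $\mu_{U\otimes V}$.
If $\rho=\Delta(\Phi)+\Delta(\tilde\Phi)<n$, then $\pi$ occurs in $\mu_{U'\otimes V}$ for some orthogonal space $U'$ with $\dim U'\leq\rho$.
\end{proposition}

The weights on $X$ and on $X^*$ cannot be measured together.
They can be measured together on subspaces $Z\subset X$ and $Y\subset X^*$ with $[Z,Y]=0$.
We choose these so as to use up all the available deviation from the two centres.
Since $\rho<n$, a symplectic space $V'\neq0$ is left over.

On $V'$, the rank conditions become exact equations.
They force $\Sp(V')$ to act trivially on the part of $\sigma$ that $\Phi$ involves.
This is only local information, and it does not yet bound the rank of $\pi$.
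Varying $Z$ and $Y$ supplies further symmetries, much as varying a complement does in Ref.~\cite{mmg}.
We arrive at a vector with one matrix coefficient so large that $\pi$ must occur in a small tensor power.
We begin with this last step.

\subsection{A criterion for occurrence}

Let $V_0=\langle x,y\rangle\subset V$ with $[x,y]=1$.
Let $J\in\Sp(V_0)$ be as in Eq.~\eqref{eqn:J}, and let $h_c\in\Sp(V_0)$ multiply $x$ by $c$ and $y$ by $c^{-1}$.

\begin{lemma}\label{lem:criterion}
Let $U'$ be an orthogonal space of dimension $k$.
Suppose that a unit vector $\Psi$ in a unitary $\pi$-isotypic representation satisfies
\begin{align}\label{eqn:fixed}
E(x,v)\Psi=\Psi\quad(v\in x^\perp),\qquad h_c\Psi=\chi(c)^k\Psi\quad(c\in\FF_q^\times),
\end{align}
and that $(\Psi,J\Psi)=\gamma(U')\,q^{-k/2}$.
Then $\pi$ occurs in $\mu_{U'\otimes V}$.
\end{lemma}

\begin{proof}
Let $U''$ be the smallest space in the Witt class of $U'$ such that $\mu_{U''\otimes V}$ contains $\pi$, and fix a copy of $\pi$ there.
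Put $d=\dim U''$ and $\gamma=\gamma(U')=\gamma(U'')$.
We must show that $d\leq k$.

Let $e$ be the orthogonal projection onto the vectors of $\pi$ that satisfy Eq.~\eqref{eqn:fixed}.
Let $\Xi$ be such a vector, with fibres $\Xi_u\in\mu_{U''\otimes V_0^\perp}$ indexed by $u=Fx\in U''$.
By Eq.~\eqref{eqn:fixed}, $\Xi_u=0$ unless $u$ is isotropic, and then $\Xi_u=P_u\Xi_u$, where $P_u$ is the orthogonal projection onto the code $C_{\langle u\rangle}\subset\mu_{U''\otimes V_0^\perp}$.
Also $\Xi_{cu}=\Xi_u$ for $c\neq0$, because $d\equiv k\pmod2$.

Let $u\neq0$ be isotropic.
By the minimality of $d$, the vector $\Xi$ is orthogonal to the code $C_{\langle u\rangle}\subset\mu_{U''\otimes V}$.
This says that $P_u\sum_{c\in\FF_q}\Xi_{cu}=0$, or
\begin{align*}
(q-1)\,\Xi_u=-P_u\Xi_0 .
\end{align*}
So $\Xi$ is determined by $\Xi_0$.
The projection $e$ is an average of products of the operators $E(x,v)$ and $\chi(c)^kh_c$, none of which changes the fibre at $0$.
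Hence Eq.~\eqref{eqn:J} gives
\begin{align*}
(eJ\,\Xi)_0=\gamma\,q^{-d/2}\sum_u\Xi_u=\gamma\,q^{-d/2}\Big(1-\sum_{\langle u\rangle}P_u\Big)\Xi_0,
\end{align*}
where the last sum runs over the isotropic lines.

Since $\sum P_u$ is positive semidefinite, the eigenvalues of $\gamma^{-1}eJe$ are real and at most $q^{-d/2}$.
This operator is normal, because $J^{-1}=Jh_{-1}$ implies $(eJe)^\dagger=\pm eJe$.
Thus $\gamma^{-1}(\Xi,J\Xi)\leq q^{-d/2}\|\Xi\|^2$.
The same bound holds in any orthogonal sum of copies of $\pi$.
Applied to $\Psi$, it gives $d\leq k$.
\end{proof}

\subsection{Proof of the uncertainty principle}\label{sec:uncertainty}

Fix $\Phi$ as in Proposition~\ref{prop:core}.
Choose forms $B$ on $X$ and $\tilde B$ on $X^*$ that are centres for the two spreads.

\begin{definition}
A \emph{frame} $(Z,Y,D)$ consists of subspaces $Z\subset X$ and $Y\subset X^*$ with $[Z,Y]=0$, and a weight $D$ of $\Phi$ on $W=Z\oplus Y$, such that $D-B$ is non-degenerate on $Z$ and $D-\tilde B$ is non-degenerate on $Y$.
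A frame is \emph{maximal} if $\dim W$ has the largest possible value $m$.
It is \emph{optimal} if, among maximal frames, $\rank D$ has the largest possible value $k$.
\end{definition}

Frames exist, since $Z=Y=0$ gives one.
As $\dim Z\leq\Delta(\Phi)$ and $\dim Y\leq\Delta(\tilde\Phi)$, we have $k\leq m\leq\rho<n$.
For a maximal frame, choose complements $X',Y'$ and set
\begin{align*}
\hat Z=X\cap Y^\perp=Z\oplus X',\qquad X^*\cap Z^\perp=Y\oplus Y',\qquad V'=X'\oplus Y'.
\end{align*}
Then $W^\perp=W\oplus V'$ and $\dim V'=2(n-m)>0$.
The spaces $\Lambda=W\oplus X'=\hat Z\oplus Y$ and $\Lambda'=W\oplus Y'$ are Lagrangian.
The setting is symmetric in $X$ and $X^*$, so each statement about $\Lambda$ has a counterpart for $\Lambda'$.

\begin{lemma}\label{lem:exchange}
Let $(Z,Y,D)$ be maximal, let $\hat D$ be a weight of $\Phi^D$ on $\Lambda$, and let $K$ be the radical of $(\hat D-B)|_{\hat Z}$.
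Then $\hat Z=Z\oplus K$.
Every complement $Z_1$ of $K$ in $\hat Z$ gives a maximal frame $(Z_1,Y,\hat D|_{Z_1\oplus Y})$.
\end{lemma}

\begin{proof}
Every complement of $K$ gives a frame, so its dimension is at most $\dim Z$.
On the other hand, $Z\cap K=0$.
\end{proof}

We call the complements of $K$ \emph{admissible} for $\hat D$.
For $x\in X'$, define $z_x\in Z$ by $(D-B)(z_x,z)=(\hat D-B)(x,z)$ for all $z\in Z$.
The lemma says that
\begin{align}\label{eqn:schur}
\kappa:=x-z_x\in K,\qquad\hat D(x)=B(x)+(D-B)(z_x).
\end{align}
In particular, the values of $\hat D$ on $Z\times X'$ determine its restriction to $X'$.
Moreover, if a functional $\varphi$ on $W\oplus\langle x\rangle$ vanishes on $Y$ but not on $\kappa$, then $\ker\varphi=Z_1\oplus Y$ with $Z_1$ admissible.

\begin{lemma}\label{lem:radical}
Let $(Z,Y,D)$ be optimal and $W_0=\rad D$.
Then $E(w_0,v)$ fixes $\Phi^D$ for all $w_0\in W_0$ and $v\in V'$.
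\end{lemma}

\begin{proof}
By symmetry, assume that $\dim Z\geq\dim Y$.
Suppose that a weight $\hat D$ of $\Phi^D$ on $\Lambda$ has $\hat D(w_0,x)\neq0$ for some $x\in X'$.
Then $\hat D$ has rank $k+2$ on $W^+=W\oplus\langle x\rangle$.
If a functional $\varphi$ on $W^+$ vanishes on $Y$ but not on $\kappa$, optimality forces the rank to drop by $2$ on $\ker\varphi$.
So $\varphi=\hat D(b,\cdot)$ for an isotropic vector $b$.

These $\varphi$ span the annihilator of $Y$.
The annihilator therefore corresponds to a subspace of dimension $\dim Z+1$ in the non-degenerate quotient of $W^+$.
On this subspace the quadratic form vanishes outside a hyperplane.
It then vanishes identically, since $q\geq3$.
Hence $2(\dim Z+1)\leq k+2\leq m+1$, which contradicts $\dim Z\geq m/2$.
This proves the claim for $v\in X'$.

Let $g$ be a product of elements $E(y,y')$ with $y,y'\in Y'$.
By the counterpart of Eq.~\eqref{eqn:schur} for $\Lambda'$, the vector $g\Phi^D$ is a linear combination of vectors $h\Phi^D$, where $h$ is a product of elements $E(y_1,y)$ with $y_1\in Y$ and $y\in Y'$.
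By Eq.~\eqref{eqn:heis}, such $h$ commute with $E(w_0,x)$ on vectors of weight $D$.
So $E(w_0,x)$ fixes $g\Phi^D$, which means that $E(w_0,g^{-1}x)$ fixes $\Phi^D$.
The vectors $g^{-1}x$ generate $V'$ additively, and $v\mapsto E(w_0,v)$ acts as a homomorphism on vectors of weight $D$.
\end{proof}

For an optimal frame, Lemma~\ref{lem:factor} now gives
\begin{align*}
\Phi^D=\sum_{G\in\Hom(X'\to W_1)}\delta_G\otimes\xi_G,\qquad\xi_G\in\sigma .
\end{align*}
Let $S$ be the span of the $\xi_G$.
It is the smallest subspace of $\sigma$ with $\Phi^D\in\mu_{W_1\otimes V'}\otimes S$, so the model based on $Y'$ gives the same $S$.

\begin{lemma}\label{lem:trivial}
For every optimal frame, $\Sp(V')$ acts trivially on $S$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eqn:weight}, the map $G$ determines $\hat D$ on $Z\times X'$.
By Eq.~\eqref{eqn:schur}, it then determines $D'$.
So each $\xi_G$ is a weight vector for $X'$, and $S$ is stable under the $E(x,x')$ with $x,x'\in X'$.
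The same holds for $Y'$.
Hence $S$ is a subrepresentation of $\sigma$.

\emph{The case $W_0\neq0$.}
As $Z\cap Y=0$, we may assume by symmetry that $W_0\not\subset Y$.
Suppose that some $\xi_G\neq0$ has $D'(x)\neq0$.
Then the restriction of $\hat D$ to $W\oplus\langle x\rangle$ has rank $k+1$ and radical $W_0$.
Two proper subspaces do not cover a vector space, so some functional $\varphi$ vanishes on $Y$, but neither on $\kappa$ nor on $W_0$.
Its kernel gives a maximal frame of rank $k+1$, which is impossible.
Thus all $E(x,x')$ act trivially on $S$, and their conjugates generate $\Sp(V')$.

\emph{The case $W_0=0$.}
Choose $x\in X'$ and $y\in Y'$ with $[x,y]=1$, and put $V_0=\langle x,y\rangle$.
In this basis, $a=E(x,x/2)$ and $a'=E(y,-y/2)$.
Define $P_Z:W\to Z$ and $z_B\in Z$ by
\begin{align*}
(D-B)(P_Zw,z)=D(w,z),\qquad(D-B)(z_B,z)=B(x,z)\qquad(z\in Z),
\end{align*}
and define $P_Y:W\to Y$ likewise, using $\tilde B$.
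The operators $\alpha=1-P_Z$ and $\alpha'=1-P_Y$ are self-adjoint for $D$.
With $w=Gx$, we have $z_x=P_Zw-z_B$.
Equations~\eqref{eqn:weight} and~\eqref{eqn:schur} give $D'(x)=-f(w)$, where
\begin{align}\label{eqn:f}
f(w)=D(w)-B(x)-(D-B)(P_Zw-z_B)=D(w,\alpha w)+2D(w,z_B)+\text{const}.
\end{align}
Let $A$ multiply $\delta_G$ by $\omega(f(Gx)/2)$.
Then $A\otimes\sigma(a)$ fixes $\Phi^D$.
The operator $A$ acts on the tensor factor $\mu_{W\otimes V_0}$.
Up to a $p$-th root of unity, it equals $\w(z_B\otimes x)\mu(a_\alpha)$, where $a_\alpha$ acts on $(W\otimes x)\oplus(W\otimes y)$.
In the same way, $\Lambda'$ gives an operator $A'$, with symplectic part $a'_{\alpha'}$ and Weyl part in $Y\otimes y$, such that $A'\otimes\sigma(a')$ fixes $\Phi^D$.

Now
\begin{align}\label{eqn:eps}
(1-\alpha\alpha')w=P_Z(w-P_Yw)+P_Yw .
\end{align}
This vanishes only if $P_Yw=P_Zw=0$, that is, if $w\in\rad D=0$.
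So Lemma~\ref{lem:word} provides a word $g$.
The order of $g(A,A')$ is a power of $p$, because its symplectic part is unipotent and the Weyl operators generate a $p$-group.
Raising $g$ to this power, we get $g(A,A')=1$, while $g(a,a')$ still has order $4$.
Thus an element of order $4$ in $\Sp(V')$ acts trivially on $S$.

Every proper normal subgroup of $\Sp(V')$ lies in $\{\pm1\}$, unless $\Sp(V')=\SL_2(\FF_3)$.
This leaves the case $q=3$, $m=k=n-1\geq1$, which is settled in Appendix~\ref{app:three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Fix an optimal frame and a $G$ with $\xi_G\neq0$.
By Lemma~\ref{lem:trivial}, we have $\delta_G\otimes\xi_G=\Phi^{\hat D}$, where $\hat D(w+x)=D(w+Gx)$ has rank $k$.
Let $\Gamma\subset\GL(\Lambda)$ consist of the restrictions of those elements of $\Sp(V)$ that preserve both $\Lambda$ and the line $\CC\Phi^{\hat D}$.
The pointwise stabilizer of $\Lambda$ preserves this line.
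Hence so does every extension to $\Sp(V)$ of an element of $\Gamma$.

Choose a complement $R\subset\rad\hat D$ of $W$ in $\Lambda$.
These complements are the spaces $\{x-G_1x\mid x\in X'\}$, where $G_1:X'\to W$ lifts $G$.
There is a product $\tau$ of elements $E(w,y)$, $w\in W$, $y\in Y'$, with $\tau x=x-G_1x$.
It fixes $W$ pointwise and maps $\delta_0\otimes\xi_G$ to $\delta_G\otimes\xi_G$.
The element $\iota=-1\in\Sp(V')$ preserves the line through $\delta_0\otimes\xi_G$.
Restricting $\tau\iota\tau^{-1}$ to $\Lambda$, we find that $\Gamma$ contains the involution $s_W$ that is $1$ on $W$ and $-1$ on $R$.

Suppose that $Z_1$ is admissible and that $W'=Z_1\oplus Y$ is also a complement of $R$.
Then $\hat D$ has rank $k$ on $W'$, so the new frame is optimal.
It has the same Lagrangian $\Lambda$.
The preceding argument therefore gives $s_{W'}\in\Gamma$ as well.

Fix $x\in X'$.
For a functional $\varphi$ on $\Lambda$ that vanishes on $Y\oplus R$, let $t_\varphi(v)=v+\varphi(v)\,\tau x$.
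Then $t_\varphi W$ is a complement of $R$ of the form $Z_1\oplus Y$.
Let $z_1$ be the $Z$-component of $\tau x$ in $\Lambda=Z\oplus K\oplus Y$.
Projecting along $K$ shows that $Z_1$ is admissible if and only if $\varphi(z_1)\neq-1$.
In that case $\Gamma$ contains
\begin{align*}
s_{t_\varphi W}\,s_W=t_\varphi s_Wt_\varphi^{-1}s_W=t_{2\varphi}.
\end{align*}
At least two thirds of all $\varphi$ qualify, and these generate the rest additively.
So every $t_\varphi$ lies in $\Gamma$.

For $v\in V'^\perp\cap Y^\perp$, the restriction of $\tau E(x,v)\tau^{-1}$ to $\Lambda$ is one of the $t_\varphi$.
Hence $\delta_0\otimes\xi_G$ is an eigenvector of $E(x,v)$.
The eigenvalue is $1$, because $E(x,v)$ has odd order and $\iota$ conjugates it to its inverse.
Since $G$ was arbitrary,
\begin{align}\label{eqn:half}
E(x,v)\text{ fixes }\delta_0\otimes S\text{ pointwise, for all }x\in X',\ v\in V'^\perp\cap Y^\perp .
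\end{align}

The counterpart of Eq.~\eqref{eqn:half} involves $Y'$, the space $V'^\perp\cap Z^\perp$, and the vector $\delta_0$ of the model based on $Y'$.
Conjugate it by an element of $\Sp(V')$ that maps $Y'$ to $X'$.
This element fixes $V'^\perp$ and $S$ pointwise, and it matches the two vectors $\delta_0$ up to a scalar.
So Eq.~\eqref{eqn:half} also holds with $Z^\perp$ in place of $Y^\perp$.
The two ranges of $v$ together span $V'^\perp$, as $Z\cap Y=0$.

Finally, take $x\in X'$ and $y\in Y'$ with $[x,y]=1$, and normalize $\Psi=\delta_0\otimes\xi_G=\tau^{-1}\Phi^{\hat D}$.
This vector is $\pi$-isotypic, and $\Sp(V')$ acts on it as on $\delta_0\in\mu_{W_1\otimes V'}$.
By Eqs.~\eqref{eqn:action} and~\eqref{eqn:J}, it is fixed by $E(x,v)$ for $v\in V'\cap x^\perp$, and it satisfies
\begin{align*}
h_c\Psi=\chi(c)^k\Psi,\qquad(\Psi,J\Psi)=\gamma(W_1)\,q^{-k/2}.
\end{align*}
By the previous paragraph and Eq.~\eqref{eqn:heis}, it is fixed by $E(x,v)$ for every $v\in x^\perp$.
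Lemma~\ref{lem:criterion} shows that $\pi$ occurs in $\mu_{W_1\otimes V}$, and $\dim W_1=k\leq\rho$.
\end{proof}

\subsection{Invariants and exceptional codes}

To locate the copies of $\pi$ inside $\mu_{U\otimes V}$, we need all intertwiners $\mu_{U'\otimes V}\to\mu_{U\otimes V}$.
These are the operators
\begin{align}\label{eqn:intertwiner}
\delta_{F'}\mapsto\sum_F\psi(F\oplus F')\,\delta_F,
\end{align}
where $\psi$ is an $\Sp(V)$-invariant for the space $U\oplus\bar U'$.

Call an orthogonal space $T$ \emph{fundamental} if $T=0$, or if $T$ is non-split of Witt index $n$.
Each Witt class contains exactly one such space.
The four dimensions are $0$, $2n+1$, $2n+1$ and $2n+2$.

\begin{theorem}\label{thm:invariants}
If $T$ is fundamental, then $\mu_{T\otimes V}$ has a non-zero invariant $\psi_T$, unique up to a scalar.
It is supported on maps with isotropic range, where it is given as follows.
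\begin{enumerate}
\item If $\dim T=2n+2$, then $\psi_T(F)=\prod_{i=1}^{\dim\ker F}(1-q^i)$.
\item If $\dim T=2n+1$, then $\psi_T$ vanishes on non-injective maps.
The injective ones form a single orbit $SO(T)F_0$, and $\psi_T(gF_0)=\chi(\theta(g))$, where $\theta$ is the spinor norm.
\end{enumerate}
For arbitrary $T$, the invariants are spanned by the encodings $\psi^L\in C_L$ of $\psi_{L^\perp/L}$, where $L\subset T$ runs over the isotropic subspaces for which $L^\perp/L$ is fundamental.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eqn:action}, an invariant $\psi$ is supported on maps with isotropic range, and $\psi(Fg)=\chi(\det g)^{\dim T}\psi(F)$.
Call $\psi$ \emph{primitive} if it is orthogonal to all $C_N$ with $N\neq0$.
The projections onto the codes commute with $\Sp(V)$.
By induction on $\dim T$, the invariants are therefore spanned by encodings of primitive ones.
Let $T\neq0$, and let $\psi\neq0$ be primitive.
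For isotropic $u\neq0$ and $\range F\subset u^\perp$, we then have
\begin{align}\label{eqn:primitive}
\sum_{G\in\Hom(X\to\langle u\rangle)}\psi(F+G)=0 .
\end{align}

\emph{The Witt index is at most $n$.}
Otherwise, every $F\in\supp\psi$ maps into an isotropic space $I$ of dimension $n+1$.
Each character of $\Hom(X\to I)$ is trivial on $\Hom(X\to\langle u\rangle)$ for some non-zero $u\in I$, since $\dim I>\dim X$.
By Eq.~\eqref{eqn:primitive}, all Fourier coefficients of the restriction of $\psi$ to $\Hom(X\to I)$ vanish.
This contradicts $\psi(F)\neq0$.

\emph{The dimension exceeds $2n$.}
Here we adapt the subtraction argument of Ref.~\cite{mmg}.
Assume that $\dim T\leq2n$.
Let $F$ have maximal rank in the support of some non-zero invariant, and put $I=\range F$.
We claim that $I=I^\perp$.
This is clear if $F$ is injective.
Otherwise, pick $0\neq x\in\ker F$ and vary $u=Fx$, keeping $F$ fixed on a complement of $x$.
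The resulting function of $u$ is supported on $I$ by maximality, and is constant on $I$ by $\SL(X)$-invariance.
It is fixed by the Fourier transform~\eqref{eqn:J}, so again $I=I^\perp$.

Thus $T$ is split, and $\psi(F)$ depends only on $\range F$.
For each isotropic $I$ with $I=I^\perp$, subtract from $\psi$ the multiple of the indicator function of $\Hom(X\to I)$ that cancels it on the maps with range $I$.
The remainder is invariant, and it vanishes by the claim.
So $\psi$ lies in the span of the $C_I$, contradicting primitivity.

Hence primitive invariants exist only for fundamental $T$, and on such $T$ every invariant is primitive.
They do exist there, because the trivial representation occurs in each Witt class (Sec.~\ref{sec:css}).
It remains to determine them.

\emph{Even dimension.}
Let $F$ have isotropic range $I$ of dimension $j<n$, and let $u\in I^\perp\setminus I$ be isotropic.
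In Eq.~\eqref{eqn:primitive}, there are $q^j$ maps of rank $j$, and the other $q^n-q^j$ have range $I+\langle u\rangle$.
By induction on $j$, the value of $\psi$ on isotropic maps of rank $j$ is a constant $c_j$, with $c_j=(1-q^{n-j})\,c_{j+1}$.

\emph{Odd dimension.}
A non-injective $F$ is fixed by an element of $\GL(X)$ of non-square determinant, so $\psi(F)=0$.
For injective $F$, the modulus $|\psi(F)|$ depends only on the maximal isotropic space $\range F$.
Fix $F$ on a hyperplane of $X$, where it has range $I'$, and vary the remaining column.
This gives a $J$-invariant function $\phi$ on the three-dimensional space $I'^\perp/I'$.
It is supported on the $q+1$ isotropic lines, and $\phi(cu)=\chi(c)\phi(u)$.

Gauss sums have modulus $\sqrt q$.
So Eq.~\eqref{eqn:J} bounds $|\phi|$ on each line by its average over the other $q$ lines.
Any two maximal isotropic spaces are joined by a chain in which neighbours meet in codimension $1$.
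By the maximum principle, $|\psi|$ is constant on the injective isotropic maps.
The space of invariants is therefore one-dimensional, and $O(T)$ acts on it by a character.

This character is trivial on the commutator subgroup, which is the kernel of $\chi\circ\theta$ on $SO(T)$.
It is non-trivial on $SO(T)$, since $\GL(\range F_0)$ acts by $\chi\circ\det$.
Finally, $SO(T)$ is transitive on the injective isotropic maps, by Witt's theorem and because $F_0$ is fixed by a reflection.
\end{proof}

For $n=1$ and $T=\FF_p^3$, the vector $\psi_T$ is, up to a scalar, the non-CSS example of Ref.~\cite{mmg}.

\begin{definition}\label{def:exceptional}
Let $U'$ be an orthogonal space of dimension $k$, and let $L\subset U\oplus\bar U'$ be isotropic with $L^\perp/L$ fundamental.
Let $\mathcal E_L\subset\mu_{U\otimes V}$ be the span of the functions $F\mapsto\psi^L(F\oplus F')$, for $F'\in\Hom(X\to U')$.
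If $L\neq L^\perp$, we call $\mathcal E_L$ an \emph{exceptional code of order $k$}.
\end{definition}

The space $\mathcal E_L$ is the image of $\mu_{U'\otimes V}$ under the intertwiner~\eqref{eqn:intertwiner}, so its rank is at most $k$.
It can be exceptional only if $t+k>2n$.

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho\geq n$, then part 1 is trivial.
So is part 2, because $t+\rho\leq2n$ then allows $N=0$.
Let $\rho<n$.
Isotypic projections commute with $\Sp(V)$ and create no new weights, so we may assume that $\Phi$ is $\pi$-isotypic.
By Proposition~\ref{prop:core}, $\pi$ occurs in some $\mu_{U'\otimes V}$ with $k=\dim U'\leq\rho$.
This proves part 1.

It also shows that $\Phi$ lies in the sum of the images of the intertwiners $\mu_{U'\otimes V}\to\mu_{U\otimes V}$.
By Theorem~\ref{thm:invariants}, this is the sum of the $\mathcal E_L$.
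If $L=L^\perp$, then $\psi^L$ is the indicator function of $\Hom(X\to L)$.
In that case put $N=L\cap U$.
The projection of $L$ to $U$ lies in $N^\perp$, so $\mathcal E_L\subset C_N$.
Moreover, $\dim N\geq\dim L-k=(t-k)/2\geq(t-\rho)/2$.
This proves part 3.
Part 2 follows, since $t+k\leq2n$ rules out exceptional codes.
\end{proof}

Every irreducible representation occurs in some $\mu_{U\otimes V}$.
Projecting onto irreducible summands, we see that part 1 holds for vectors in any complex representation of $\Sp(V)$, with the spreads defined by the weights on $X$ and $X^*$.

\begin{proof}[Proof of Corollary~\ref{cor:subrep}]
The space $\mathcal K$ is spanned by weight vectors for $X^*$.
These have $\Delta(\tilde\Phi)=0$ and $\Delta(\Phi)\leq r$, so Theorem~\ref{thm:main} applies with $\rho\leq r$.
If $(q,n)=(3,1)$, only $r=0$ needs an argument, and Theorem~\ref{thm:invariants} covers it.

For $t+r\leq2n$, we find that $\mathcal K$ lies in the span of the $C_N$ with $\dim N\geq(t-r)/2$.
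If $t-r$ were odd, all these codes would have rank less than $r$.
So $t-r$ is even.
Since $C_{N'}\subset C_N$ for $N\subset N'$, the codes with $\dim N=(t-r)/2$ suffice.
\end{proof}

\subsection{Optimality of the bounds}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Let $r+s\leq n$, and let $N\subset U$ be isotropic of dimension $(t-r-s)/2$.
Then some $\Phi\in C_N$ has $\Delta(\Phi)\leq r$ and $\Delta(\tilde\Phi)\leq s$, and generates a representation of rank $r+s$.
\item Let $r<n$ and $t+r>2n$, and assume that $U$ is non-split if $r=0$.
Then some exceptional code of order $r$ has rank $r$ and is orthogonal to every $C_N$ with $\dim N\geq(t-r)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, write $N^\perp/N=U_1\oplus U_2$ as an orthogonal sum with dimensions $r$ and $s$.
Let $\Phi$ encode the indicator function of $\Hom(X\to U_1)$.
Its weights have rank at most $r$ on $X$ and at most $s$ on $X^*$.
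The indicator function is fixed by the Weyl operators of $U_1\otimes X^*$ and $U_2\otimes X$.
In the model based on a Lagrangian transversal to both $X$ and $X^*$, these generate all translations, up to phase factors.
So the function has full support there, and one of its weights has rank $r+s$.

For part 2, choose $U'$ of dimension $r$ outside the Witt class of $U$.
Then $T=U\oplus\bar U'$ is non-split.
As $t>r$, we can write $U=U'\oplus U''$.
Here $\dim U''>2(n-r)$, so $U''$ contains an isotropic space of dimension $n-r$.
Adding the diagonal of $U'\oplus\bar U'$, we get an $n$-dimensional isotropic space $I\subset T$ that projects onto $\bar U'$.
Extend it to a maximal isotropic space $I\oplus L$.
Then $L^\perp/L$ is fundamental and non-zero.

If $F\oplus F'$ maps $X$ bijectively to $I$, then $\psi^L(F\oplus F')\neq0$, and $F^TF$ has rank $r$.
So $\mathcal E_L$ has rank $r$.
If $\dim N^\perp/N\leq r$, then $(N^\perp/N)\oplus\bar U'$ is non-split of dimension less than $2n$, and has no invariants by Theorem~\ref{thm:invariants}.
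Thus $C_N$ and $\mathcal E_L$ have no irreducible constituent in common.
\end{proof}

In the omitted case, $r=0$ with $U$ split, Theorem~\ref{thm:invariants} shows that CSS codes suffice for every $t$.

\section{Summary and outlook}

The supports of a vector in two conjugate bases bound the rank of the representation it generates, and confine the vector to explicit codes.
CSS codes suffice up to the line $t+\rho=2n$.
Beyond it, the three non-trivial fundamental invariants account for all other subrepresentations of rank less than $n$.

We have assumed exact support conditions throughout.
For applications to testing quantum states, one would want a version for vectors that are only approximately supported on the two rank-metric balls, with constants independent of $n$ and $t$.
Our argument does not give such constants.
It also uses odd characteristic at several points.

\appendix

\section{Deferred proofs}

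\subsection{Separating two pairs of unipotent matrices}\label{app:word}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Extend scalars to $\bar\FF_q$.
For $\lambda\neq0$, let $\varrho_\lambda$ be the two-dimensional representation of the free group that sends the generators to $a_1$ and $a'_\lambda$.
If $\alpha\alpha'v=\lambda v$ with $v\neq0$, then $v$ and $\lambda^{-1}\alpha'v$ span a copy of $\varrho_\lambda$ in $Q\oplus Q'$.
Pass to the quotient and repeat until $\alpha\alpha'$ is nilpotent.
From then on, every word acts unipotently.
It thus suffices to find $g$ in the kernels of finitely many $\varrho_\lambda$, $\lambda\neq0,1$, such that $\varrho_1(g)$ has order $4$.

We claim that the normal subgroup $\varrho_1(\ker\varrho_\lambda)$ is all of $\SL_2(\FF_p)$.
Suppose first that $\lambda\notin\FF_p$.
By Dickson's theorem~\cite[Theorem 2.8.4]{gorenstein}, the image of $\varrho_\lambda$ is $\SL_2(\FF_p(\lambda))$, except that it may be isomorphic to $\SL_2(\FF_5)$ if $\FF_p(\lambda)=\FF_9$.
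Every non-trivial quotient of this image is larger than $\SL_2(\FF_p)$.
But $\SL_2(\FF_p)/\varrho_1(\ker\varrho_\lambda)$ is a quotient of the image, so it is trivial.

Now let $\lambda\in\FF_p$.
Let $h$ be the first generator times the $j$-th power of the second, where $j\equiv-2/\lambda$.
Then $\varrho_\lambda(h)$ has trace $0$, so $\varrho_\lambda(h^2)=-1$.
The non-scalar matrix $\varrho_1(h)$ has trace $2-2/\lambda\neq0$, so $\varrho_1(h^2)$ is not central.
For $p\geq5$, some commutator of $h^2$ with another word therefore has non-central image under $\varrho_1$, and it lies in $\ker\varrho_\lambda$.
For $p=3$, the element $h^4\in\ker\varrho_\lambda$ has an image of order $3$.
In both cases the image normally generates $\SL_2(\FF_p)$, which proves the claim.

The intersection of the kernels contains their iterated commutator.
Its image under $\varrho_1$ hence contains a term of the lower central series of $\SL_2(\FF_p)$.
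Such a term is the whole group or, for $p=3$, the quaternion group.
Both contain an element of order $4$.
\end{proof}

\subsection{The field with three elements}\label{app:three}

We complete the proof of Lemma~\ref{lem:trivial} and keep its notation.
Let $q=3$ and $m=k=n-1\geq1$.
Then $V'=V_0$ and $K=\langle\kappa\rangle$.
Every maximal frame has $\dim Z=r:=\Delta(\Phi)$ and $\dim Y=s:=\Delta(\tilde\Phi)$.
Over $\FF_3$, the determinant of a form does not depend on the basis.

For each optimal frame, an element of order $4$ acts trivially on $S$.
So $S$ is a sum of characters of $\SL_2(\FF_3)$.
A character has the same weight $c=D'(x)=D'(y)$ at $x$ and at $y$, since $E(x,x)$ and $E(y,y)$ are conjugate.
It is trivial if and only if $c=0$.

Call a weight $\hat D$ of $\Phi^D$ on $\Lambda$ or $\Lambda'$ \emph{bad} if the frame is optimal and $\hat D$ is non-degenerate.
We must show that there are no bad weights.
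Given one, define $c\neq0$ by $\det\hat D=c\det D$, and let $\phi\neq0$ be the component of $\Phi^D$ that belongs to this character.
Regard $\phi$ as a vector-valued function of $w=Gx\in W$.
It is an eigenvector of $A$ and of $A'$.
The points in its support correspond to the weights on $\Lambda$ that extend $D$ and have determinant $c\det D$.
Its Fourier transform $\tilde\phi$ plays the same role for $\Lambda'$.
In particular, bad weights of the same determinant occur on both Lagrangians.

\medskip\noindent
\textbf{Step 1.} \emph{If $\hat D$ is a bad weight on $\Lambda$, then $\hat D$ is non-degenerate on $Z_1\oplus Y$ for every admissible $Z_1$.}

Suppose not.
Renaming, we have a maximal frame $(Z,Y,D)$ with $\rad D=\langle w_0\rangle$ and $\hat D(w_0,x)\neq0$.
Some fibre $\psi=\Phi_F\in L^2(U)$, with $F^TF=D$, then has a point $u$ in its support with $\beta(Fw_0,u)\neq0$.
This $F$ is injective, and we identify $W$ with $FW\subset U$.
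Define $P_Z,P_Y,\alpha,\alpha',f,A,A'$ as before, with $(U,\beta)$ in place of $(W,D)$.
By Eq.~\eqref{eqn:schur} and its counterpart, $A$ and $A'$ fix $\psi$.

By Eq.~\eqref{eqn:eps}, the operator $\eps=1-\alpha\alpha'$ has kernel $W^\perp\subset U$, and hence range $W$.
These meet in $\langle w_0\rangle$.
So on its generalized kernel $U_1$, the operator $\eps$ is nilpotent of index $j\geq2$, and $\eps^{j-1}U_1=\langle w_0\rangle$.
Put $M_1=(U_1\otimes x)\oplus(\alpha'U_1\otimes y)$.
The Fitting decompositions of $\eps$ and of its adjoint $1-\alpha'\alpha$ give an orthogonal sum $U\otimes V_0=M_1\oplus M_2$, stable under $a_\alpha$ and $a'_{\alpha'}$.
The operators $A,A'$ factorize accordingly.

On $M_1$, both $\alpha$ and $\alpha'$ are isomorphisms.
Conjugation by one Weyl operator of $M_1$ therefore removes the Weyl parts of the first factors of $A$ and $A'$.
We move the remaining scalars into the second factors.
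On $M_1$, the generators then act through the subgroup
\begin{align*}
H=\langle a_1,a'_{1-\eps}\rangle\subset\SL_2\big(\FF_3[\eps]/(\eps^j)\big).
\end{align*}
Their product $h$ has trace $-\eps$, so $h^4\equiv1+2\eps h\pmod{\eps^2}$.
The Lie algebra $\mathfrak{sl}_2(\FF_3)$ is perfect, and it is irreducible under $\SL_2(\FF_3)$.
Taking conjugates and then commutators, we find that $H$ contains $1+\eps^{j-1}\mathfrak{sl}_2(\FF_3)$.

Apply Lemma~\ref{lem:word} to $M_2$ and raise the word to a power of $3$.
This gives a word that acts trivially on the second factor and has order $4$ modulo $\eps$.
By irreducibility, its normal closure in $H$ contains $1+\eps^{j-1}\mathfrak{sl}_2(\FF_3)$.
This group includes $a_{\eps^{j-1}}$, a non-trivial transvection along $w_0\otimes x$.
Undoing the conjugation, we see that some word in $A,A'$ is multiplication by $\omega\big(\pm(\beta(w_0,u)-c_0)^2\big)$, for a constant $c_0$.

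This operator fixes $\psi$.
So $\beta(w_0,u)=c_0$ on $\supp\psi$, that is, $\w(w_0\otimes x)\psi=\omega(c_0)\psi$.
Now $\alpha w_0=\alpha'w_0=w_0$, and $w_0$ is orthogonal to $W$.
Hence $A$ and $A'$ conjugate $\w(w_0\otimes v)$ to $\w(w_0\otimes av)$ and $\w(w_0\otimes a'v)$.
It follows that $\w(-w_0\otimes x)$ has the same eigenvalue on $\psi$, so $c_0=0$.
This contradicts the choice of $\psi$.

\medskip\noindent
\textbf{Step 2.} \emph{Let $\hat D$ be a bad weight on $\Lambda$. Let $Y^\circ$ be the orthogonal complement of $Y$ in $(\Lambda,\hat D)$, and let $Y_0,Z_0,\Pi$ be the radicals of $\hat D$ on $Y,Z,\hat Z$. Then $Y^\circ/Y_0$ is anisotropic, $\hat D(\Pi,Y_0)=0$, and}
\begin{align}\label{eqn:dims}
\dim Y_0\geq r-1,\qquad\dim Z_0\geq s-1,\qquad\dim Y_0+\dim Z_0\leq s .
\end{align}

By Step 1, every isotropic vector of $Y^\circ$ is orthogonal to $\kappa$.
The whole of $Y^\circ$ is not, since $\kappa\notin Y$.
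So $Y^\circ/Y_0$ is anisotropic and $\hat D(Y_0,\kappa)=0$.
As $\dim Y^\circ=r+1$, the first inequality follows.
The second is its counterpart for $\Lambda'$.

Let $y_0\in Y_0$ and $z_0\in Z_0$.
For $w\in\supp\phi$, the equation $\hat D(y_0,\kappa)=0$ reads $D(\alpha y_0,w)=-D(y_0,z_B)$.
So $\phi$ is an eigenvector of $\w(\alpha y_0\otimes x)$, and likewise of $\w(\alpha'z_0\otimes y)$.
The vectors whose Weyl operators have $\phi$ as an eigenvector form an isotropic subspace of $W\otimes V_0$, stable under $a_\alpha$ and $a'_{\alpha'}$.
Its intersection with $W\otimes x$ is stable under $\alpha\alpha'$.
It therefore contains $v\otimes x$, where $v=(1-\alpha\alpha')^{-1}\alpha y_0$.
Equation~\eqref{eqn:eps} gives $P_Yv=y_0$ and $P_Zv=0$.
By isotropy,
\begin{align*}
0=D(v,\alpha'z_0)=D(v-y_0,z_0)=-D(y_0,z_0).
\end{align*}
Thus $Z_0$ is orthogonal to $Z\oplus Y_0$ in $W$, which is the third inequality.

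By Step 1, the same holds for every admissible $Z_1$ in place of $Z$.
Each vector of $\Pi$ is a multiple of $\kappa$ or lies in the radical of such a $Z_1$.
Hence $\hat D(\Pi,Y_0)=0$.

\medskip\noindent
\textbf{Step 3.} \emph{There are no bad weights.}

By symmetry, assume that $r\geq s$.
Then $r\geq1$, and Eq.~\eqref{eqn:dims} leaves only $(r,s)=(2,2),(2,1),(1,1),(1,0)$.

\emph{The cases with $r=2$.}
Here $\dim Y_0=1$, and every admissible plane has a radical of dimension $s-1$.
If $\Pi=0$, then $\hat Z$ contains both an isotropic and a non-isotropic vector not orthogonal to $\kappa$.
Their orthogonal complements are admissible planes, of which exactly one is degenerate.
So $\Pi\neq0$.
For $s=1$ we have $Y_0=Y$, hence $\Pi\subset\rad\hat D=0$, a contradiction.
For $s=2$, all admissible planes are degenerate, which forces $\dim\Pi\geq2$.
Then $\Pi\oplus Y_0$ is an isotropic subspace of dimension at least $3$ in a non-degenerate space of dimension $5$.
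This is impossible.

In the remaining cases, we describe a form on a plane by its values on the four lines.
These values sum to zero.
Up to permutation, the forms of rank $1$ are $\pm(1,1,1,0)$, and the anisotropic ones are $(1,1,-1,-1)$.
The latter have determinant $1$.

\emph{The case $(1,1)$.}
Let $d=\det\hat D$ and $Y=\langle y_1\rangle$.
If $\hat D(y_1)\neq0$, then $Y^\circ$ is an anisotropic plane, so $\hat D(y_1)=d$.
By the counterpart for $\Lambda'$, every admissible line $\langle z\rangle$ has $\hat D(z)\in\{0,d\}$.
If none of the three admissible lines is isotropic, then $\hat D$ has values $(d,d,d,0)$ on $\hat Z$, and $\Pi=\langle\kappa\rangle$.

Suppose that $\hat D(y_1)=0$.
Then no admissible line is isotropic, by Eq.~\eqref{eqn:dims}.
So $\kappa$ is orthogonal to both $\hat Z$ and $Y$, which is impossible.
Therefore $\hat D(y_1)=d$, and by symmetry $\hat D(z)=d$ for all admissible $z$.
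Hence $\Pi=\langle\kappa\rangle$ and $\hat D(\kappa,y_1)\neq0$.
Some admissible $z$ then has $\hat D(z,y_1)\neq0$.
The Gram determinant of $z,y_1$ is $d^2-1=0$, contradicting Step 1.

\emph{The case $(1,0)$.}
Now $\Lambda=X$ is a plane.
Every bad weight $\hat D$ on it is anisotropic, and $\hat D-B$ has rank $1$.
Let $\langle z\rangle$ be admissible and $X^*\cap z^\perp=\langle y\rangle$.
Since $\det\hat D=1$, we have $c=\hat D(z)$.
On the support of $\tilde\phi$, the equation $\tilde B(y)=D(w)+c$ holds.
So either $\tilde B(y)=c$ and $\phi$ is constant, or $\tilde B(y)=-c$ and $\tilde\phi(0)=0$.
Consequently, $\tilde B(y)\neq0$, and at least two bad weights take the value $c$ at $z$.
If exactly two do, then $\tilde B(y)=-c$.

Up to permutation and an overall sign, $\hat D=(1,1,-1,-1)$, and $\kappa$ spans the fourth line.
Then $B$ is $(0,0,1,-1)$ or $(-1,-1,0,-1)$.
In the first case, the only anisotropic forms at distance $1$ from $B$ are $\pm\hat D$.
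They agree on no line, a contradiction.
In the second case, these forms are
\begin{align*}
(1,1,-1,-1),\qquad(1,-1,-1,1),\qquad(-1,1,-1,1).
\end{align*}
Using the first two lines, we see that all three are bad weights.
On each of the lines $1$, $2$ and $4$, exactly two of them take the value $1$.
So $\tilde B$ equals $-1$ on three lines of $X^*$.
It is non-zero on the remaining one, because line $3$ is admissible.
The four values of $\tilde B$ then do not sum to zero.
This contradiction completes the proof of Lemma~\ref{lem:trivial}. \qed

\end{document}
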